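\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}

\title{Sharp Asymptotics of Heavy Operators in Boundary CFT$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The squared boundary and bulk-to-boundary structure constants of a compact unitary BCFT$_2$ with $c>1$ are expected to approach a universal function $C_0$ once every heavy operator is averaged over a suitable window. We prove a stronger statement in the range where one boundary momentum exceeds the sum of the other two momenta by a fixed factor. There it is enough to average over that one operator, and the others may be arbitrary individual primaries, light or heavy. A window of width $\Delta h$ in conformal weight gives a relative error $O(1/\Delta h)$, uniformly in the other operators, and smooth windows give exponentially small errors. When the other operators are fixed, the error is at most $(2+o(1))/\Delta h$ for the boundary OPE and $(4+o(1))/\Delta h$ for the bulk-to-boundary OPE. Free bosons show that the range, the rate and the constant $2$ are optimal. The proof turns crossing symmetry into an absolutely convergent trace formula, using only standard properties of Virasoro blocks.
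\end{abstract}

\tableofcontents

\section{Introduction}

Conformal boundary conditions describe quantum impurities, the edges of critical systems and D-branes. In an irrational theory their spectra and structure constants can rarely be computed, so statements that hold in every theory are especially valuable. The central one is due to Numasawa and Tsiares \cite{NT}, and to Kusuki \cite{Kusuki} for identical boundary conditions. Extending the bulk formula of \cite{CMMT}, they found that orthonormal Virasoro primaries obey
\begin{equation}\label{NT}
\overline{|C^{(\sa\sbb\scc)}_{ijk}|^2}\sim\frac{C_0(P_i,P_j,P_k)}{g_\sa g_\sbb g_\scc},\qquad
\overline{|C^{(\sa)}_{\alpha k}|^2}\sim\frac{C_0(P_\alpha,\bar P_\alpha,P_k)}{g_\sa}
\end{equation}
when one or more operators are heavy. Here $g_\sa$ is the disk partition function, the $P$'s are Liouville momenta, and the bar is an average over all the heavy operators. These formulas now underlie ensemble descriptions of holographic BCFTs \cite{HJL}, and the first has recently been tested numerically \cite{MZ}.

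The derivation of \eqref{NT} shows that each \emph{fixed} operator in the dual channel contributes less than the identity \cite{CGMP,CMMT}. It does not control the infinite sum over such operators, and for this reason the averaging window is left undetermined. For the Cardy formula the same problem was solved by Tauberian methods \cite{MZh,MP}. For structure constants the closest result known to us is that of Das, Kusuki and Pal \cite{DKP}, on four identical, fixed bulk scalars. Their bounds for primaries and descendants together are unconditional. Their bounds for primaries rest on a numerically supported assumption about the blocks and contain an undetermined factor of order one.

In this paper we control the whole sum. Let $I$ be an interval of momenta with centre $P_0$ and length $|I|\le1$, so that its width in conformal weight is $\Delta h=2P_0|I|$. As in \cite{NT} we form averages by dividing by the boundary Cardy density, but we average over $k$ \emph{only}:
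\begin{equation}
\begin{aligned}
\mathcal A_{ij}(I)&=\frac1{|I|}\sum_{P_k\in I}\frac{|C^{(\sa\sbb\scc)}_{ijk}|^2}{g_\sa g_\scc\,\rho_0(P_k)\,C_0(P_i,P_j,P_k)},\\
\mathcal A_{\alpha}(I)&=\frac1{|I|}\sum_{P_k\in I}\frac{|C^{(\sa)}_{\alpha k}|^2}{g_\sa^2\,\rho_0(P_k)\,C_0(P_\alpha,\bar P_\alpha,P_k)}.
\end{aligned}
\end{equation}
The inputs to the following theorem are listed in section \ref{sec:inputs}.

\begin{theorem}\label{thm}
Fix a compact unitary BCFT$_2$ with $c>1$ and boundary conditions $\sa,\sbb,\scc$.

(i) For every $\theta\in(0,1)$ there is a constant $K$ such that
\begin{equation}\label{main1}
\big|g_\sa g_\sbb g_\scc\,\mathcal A_{ij}(I)-1\big|\le\frac K{\Delta h},\qquad
\big|g_\sa\,\mathcal A_\alpha(I)-1\big|\le\frac K{\Delta h}
\end{equation}
for $P_0\ge K$. The first bound holds for all non-identity primaries $i,j$ with $P_0\ge(1+\theta)\Re(P_i+P_j)$. The second holds for all bulk primaries with real momenta such that $P_0\ge(1+\theta)(P_\alpha+\bar P_\alpha)$ and $\theta\le(1+P_\alpha)/(1+\bar P_\alpha)\le\theta^{-1}$.

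(ii) For fixed non-identity $i,j$, and for any fixed $\alpha$ with $h_\alpha,\bar h_\alpha>0$, as $P_0\to\infty$,
\begin{equation}\label{main2}
\big|g_\sa g_\sbb g_\scc\,\mathcal A_{ij}(I)-1\big|\le\frac{2+o(1)}{\Delta h},\qquad
\big|g_\sa\,\mathcal A_\alpha(I)-1\big|\le\frac{4+o(1)}{\Delta h}.
\end{equation}
\end{theorem}

We make three comments on this result.

First, part (ii) establishes the heavy-light-light and light bulk-heavy boundary cases of \eqref{NT} for windows whose width $\Delta h$ grows arbitrarily slowly. It also shows that consecutive primary weights are asymptotically at most $2$ apart in the OPE of any two non-identity boundary primaries, and at most $4$ apart in the boundary expansion of $\alpha$. For smooth windows the error is exponentially small, see \eqref{smooth}.

Second, part (i) reaches into the heavy-heavy-light, heavy-heavy-heavy and heavy bulk-heavy boundary regimes. There it says more than \eqref{NT} predicts, because $i$, $j$ and $\alpha$ are not averaged. The threshold $P_0=P_i+P_j$ for this phenomenon is optimal.

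Third, we do not prove the multiply averaged formula \eqref{NT} for momenta that satisfy the triangle inequalities, nor in the heavy bulk-light boundary regime. Outside the range of Theorem \ref{thm} we obtain only the upper bound \eqref{pointwise} on individual structure constants.

The paper is organized as follows. Section \ref{sec:review} fixes conventions. In section \ref{sec:crossing} we derive a trace formula from crossing symmetry on the disk. Section \ref{sec:bounds} bounds the structure constants, and section \ref{sec:asym} proves Theorem \ref{thm}. Section \ref{sec:sharp} discusses optimality and eigenstate thermalization. The fusion kernel is recalled in appendix \ref{app:A} and estimated in appendix \ref{app:B}.

\section{Review of BCFT$_2$}\label{sec:review}

\subsection{Variables and structure constants}

We write $c=1+6Q^2$ and $Q=b+b^{-1}$, with $0<b\le1$ or with $|b|=1$ and $\Re b>0$. A primary has weight $h=Q^2/4+P^2$ with $P\in[0,\infty)\cup i(0,Q/2]$. Let $\Omega=\{mb+nb^{-1}:m,n\in\mathbb Z_{\ge0}\}$. The double gamma function $\Gamma_b$ has poles on $-\Omega$ and no zeros. The function $S_b(x)=\Gamma_b(x)/\Gamma_b(Q-x)$ obeys $S_b(x+b)=2\sin(\pi bx)S_b(x)$ and has residue $1/2\pi$ at $0$. A sign $\pm$ inside $\Gamma_b$ or $S_b$ stands for the product over both signs. Then
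\begin{equation}
\begin{gathered}
\rho_0(P)=4\sqrt2\sinh(2\pi bP)\sinh(2\pi P/b)=\sqrt2\,\frac{\Gamma_b(Q\pm2iP)}{\Gamma_b(\pm2iP)},\\
C_0(P_1,P_2,P_3)=\frac{\Gamma_b(2Q)}{\sqrt2\,\Gamma_b(Q)^3}\frac{\Gamma_b(\frac Q2\pm iP_1\pm iP_2\pm iP_3)}{\prod_n\Gamma_b(Q\pm2iP_n)}.
\end{gathered}
\end{equation}
Primaries are orthonormal, so $|C|^2$ is the fully contracted square of \cite{NT}. We write $\bar\imath$ for the conjugate of $i$, and $\mathcal B_l$ for the disk one-point coefficient of a bulk scalar $l$.

Open-closed duality of the annulus gives $\sum_l|\mathcal B_l|^2e^{-2\pi tP_l^2}=O(t^{-1/2}e^{\pi Q^2/2t})$ as $t\to0$. Taking $t=Q/2P$ yields
\begin{equation}\label{Bbound}
\sum_{\Re P_l\le P}|\mathcal B_l|^2=O(P^{1/2}e^{2\pi QP}).
\end{equation}
In the same way, the number of primaries of dimension at most $\Delta$ is $O(e^{K_0\sqrt\Delta})$.

Throughout, $K$ and $\eta$ denote large and small positive constants that may change from line to line. They do not depend on operators that are allowed to vary. The symbol $K_0$ denotes constants that depend only on $c$, and $t_+=\max(t,0)$.

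\subsection{Inputs}\label{sec:inputs}

We need four-point blocks with external momenta $A,A,B,B$ and $h_A,h_B>0$. In the \emph{direct} channel each $A$ fuses with a $B$, and in the \emph{dual} channel equal momenta fuse. After multiplying both by $x^{2h_A}$, we denote the direct block at cross-ratio $1-x$ by $F_P(x)$, and the dual block by
\begin{equation}
D_x(h)=x^h\sum_{n\ge0}c_n(h)x^n,\qquad c_0=1.
\end{equation}
The coefficients of $F_P$ are norms of descendant states, so $F_P(x)>0$ for unitary weights and $0<x<1$.

We parametrize the dual weight as $h=u(Q-u)$ with $u=\sigma+iy$, and identify functions of $h$ with functions of $u$ invariant under $u\to Q-u$. For a small $\kappa>0$, let $\mathcal D_n$ be the parabolic region of the $h$-plane given by $Q/2\le\sigma\le Q+n\kappa$. The $c_n$ have no pole at $h=0$ because the fusing weights are equal, and their other poles have $\sigma\ge Q+\Re b/2$. They are therefore holomorphic on $\mathcal D_3$.

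We take the following standard facts as given.
\begin{itemize}
\item[(I1)] \emph{Sewing} \cite{Segal,Lewellen}. The spectra are discrete and unitary with unique vacua, and operator expansions converge absolutely. A surface with disjoint parametrized disks and half-disks removed has a Hilbert--Schmidt amplitude, independent of how the surface is cut.
\item[(I2)] \emph{Zamolodchikov's representation} \cite{Zam}. The blocks are holomorphic in all weights away from their degenerate poles. Up to a factor independent of $h$, $D_x=(16q)^hH(h,q)$, where $q=x/16+\dots$ is the nome. For small $|q|$, $H\to1$ as $h\to\infty$ in $\mathcal D_3$, locally uniformly in $q,h_A,h_B$.
\item[(I3)] \emph{The fusion transformation} of Ponsot and Teschner \cite{PT}, stated in appendix \ref{app:A}.
\end{itemize}
We assume nothing about the limit $h\to\infty$, $|q|\to1$, which is the subject of the assumption in \cite{DKP}.

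By (I2) and Cauchy's estimate, $|c_n|\le K^{n+1}e^{K|h|}$ on $\mathcal D_3$ for $|h_A|,|h_B|\le1$. In a three-point function with two equal weights, $L_{-1}$ produces no factor of the external weight and each $L_{-m}$ with $m\ge2$ produces at most one. So $c_n$ is a polynomial of degree at most $n/2$ in each of $h_A$ and $h_B$. It follows that for all $A,B$
\begin{equation}\label{cn}
|c_n(h)|\le K^{n+1}e^{K|h|}s^n,\qquad s=(1+\Re A)(1+\Re B).
\end{equation}

\section{Crossing equations on the disk}\label{sec:crossing}

\subsection{One equation for both structure constants}

The boundary four-point function of $i,j,\bar\jmath,\bar\imath$ and the bulk two-point function of $\alpha,\bar\alpha$ on the disk obey crossing equations of the same form \cite{Lewellen,NT},
\begin{equation}\label{cross}
\sum_ka_kF_{P_k}(x)=\sum_ld_lD_x(h_l),\qquad a_k\ge0,\quad d_{\mathbf 1}=1.
\end{equation}
In the two cases,
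\begin{equation}
\begin{aligned}
(A,B)&=(P_i,P_j),& a_k&=g_\sbb|C_{ijk}|^2,& d_l&=g_\sbb\,C_{\bar\imath il}C_{j\bar\jmath l},\\
(A,B)&=(P_\alpha,\bar P_\alpha),& a_k&=|C_{\alpha k}|^2/g_\sa,& d_l&=C_{\bar\alpha\alpha l}\mathcal B_l/g_\sa,
\end{aligned}
\end{equation}
where $l$ runs over Hermitian primaries on the boundary $\sbb$ and over Hermitian bulk scalars respectively. We set
\begin{equation}
\begin{gathered}
A+B=\Sigma+iZ,\qquad\delta=\Re P-\Sigma,\qquad L=\min\big((-\delta)_+,2\Re A,2\Re B\big),\\
\Theta(P)=(1+L)\exp\big(-2\pi Q\max(\Re P,\Sigma)-\pi\kappa\,\delta_+\big).
\end{gathered}
\end{equation}
Only finitely many imaginary momenta occur in our applications, and constants may depend on them. In particular we take $\kappa$ smaller than every nonzero $Z$.

Fix large constants $M$ and $M'$, with $M'$ large in terms of $M$. We call a triple $(A,B,P)$ \emph{regular} if $P$ is not the vacuum and either $\delta\ge M$ or $\Sigma\ge M'$. For regular triples $C_0=C_0(A,B,P)$ is finite and positive. Apart from those containing the vacuum, only finitely many triples of the theory are irregular.

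\subsection{The fusion kernel on test functions}

Appendix \ref{app:A} extends the map $D_x\mapsto F_P(x)$ to a linear map $f\mapsto\check f(P)$ on decaying holomorphic functions of $h$. For large $\delta$ this map is nearly a Fourier transform, with multiplier
\begin{equation}\label{gamma}
\gamma(u)=\mathcal N\,\frac{\Gamma_b(u)^4\,\Gamma_b(u\pm2iA)\Gamma_b(u\pm2iB)}{\Gamma_b(2u)\Gamma_b(2u-Q)},\qquad
\mathcal N=\frac{\Gamma_b(2Q)}{\Gamma_b(Q)^3\Gamma_b(Q\pm2iA)\Gamma_b(Q\pm2iB)}.
\end{equation}
Directly from the definitions, for real $p$,
\begin{equation}\label{gammaC0}
\gamma(Q)=1,\qquad|\gamma(\tfrac Q2+ip)|^2=\sqrt2\,\rho_0(p)\,C_0(A,A,p)\,C_0(B,B,p).
\end{equation}
Let $\bar\gamma>0$ be the result of replacing each $\Gamma_b$ in $|\gamma|$ by its Stirling approximation \eqref{stirling}. It is comparable to $|\gamma|$ away from zeros and poles. For bounded $\sigma\ge Q/2$ it satisfies
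\begin{gather}
e^{-K(1+|y|)^3}\le\bar\gamma(u)\,e^{2\pi(Q-\sigma)\Sigma}s^{-\Re h}\le e^{K(1+y^2)},\label{G1}\\
\bar\gamma(u)\le Ke^{2\pi(2\sigma-Q)\Sigma}\,\bar\gamma(Q-u).\label{G2}
\end{gather}

Let $R\ge0$ and $T=\lambda R$. If $A,B$ are fixed we allow any $\lambda\in(0,1)$, and if they vary we take $\lambda$ sufficiently small. We say that $f$ has \emph{type $R$} if it is holomorphic on $\mathcal D_2$ and
\begin{equation}\label{type}
\bar\gamma(u)|f(u)|\le e^{2\pi(\sigma-Q)(\Sigma+R)-N(|y|-T)_+},\qquad N=10\pi Q,
\end{equation}
for $Q/2\le\sigma\le Q+2\kappa$. The next two lemmas are proved in appendix \ref{app:B}.

\begin{lemma}\label{lem:upper}
For small $\kappa$ there is $\eta>0$, independent of $M$ and $M'$, such that every $f$ of type $R$ has the following properties.

(a) If $\delta\ge M$, then $\rho_0C_0\check f(P)=w_f(P)+O(e^{-\eta R-2\pi\kappa\delta})$, where
\begin{equation}
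w_f(P)=\int_{\sigma=Q+\kappa}\frac{du}i\,\gamma(u)f(u)\,e^{2\pi(Q-u)P}.
\end{equation}

(b) For regular triples with $\delta\le M$, $C_0\check f(P)=O(e^{-\eta R}\,\Theta(P))$.

(c) For any fixed triple, $\check f(P)=O(e^{-\eta R})$.
\end{lemma}

\begin{lemma}\label{lem:lower}
Let $\epsilon_*=\frac\kappa2(Q+\frac\kappa2)$ and let $\xi_0>0$ be small. If $M$ and $M'$ are large enough, then for all regular triples
\begin{equation}\label{Fstar}
F_*(P):=\int_0^{\xi_0}\frac{d\xi}\xi\,\xi^{\epsilon_*}F_P(\xi/s)\ \ge\ \frac{\Theta(P)}{K\,C_0}.
\end{equation}
\end{lemma}

The function $F_*$ is a positive superposition of blocks, so \eqref{cross} bounds $\sum_ka_kF_*(P_k)$. By Lemma \ref{lem:lower} it also dominates the error terms of Lemma \ref{lem:upper}, which is what allows us to sum them over the spectrum.

\subsection{A trace formula}

It is customary to read crossing as an equality of distributions in the momenta \cite{Maxfield,CMMT}. We derive such a statement from \eqref{cross}. Let $\mathcal E_\Lambda$ be the Banach space of holomorphic functions on $\mathcal D_2$ with norm $\sup|G|e^{\Lambda\Re h}$. By \eqref{G1}, for large $\Lambda$ the function $s^{-h}G$ is $O(\|G\|)$ times a function of type $0$. Call $f$ \emph{rapid} if it is holomorphic and $O(e^{-\eta|h|^3})$ on $\mathcal D_3$.

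\begin{lemma}\label{lem:dense}
Let $D_x=x^h\sum_nc_nx^n$ be any series with $c_0=1$ whose coefficients are holomorphic and bounded by $K^{n+1}e^{K|h|}$ on $\mathcal D_3$. A continuous functional $\ell$ on $\mathcal E_\Lambda$ that annihilates $D_x$ for all small $x>0$ annihilates every rapid function.
\end{lemma}

\begin{proof}
Put $(U\phi)(h)=\sum_nc_n(h)\phi(h+n)$. For large $\Lambda'$ this is a bounded map $\mathcal E_{\Lambda'}\to\mathcal E_\Lambda$, and $Ux^h=D_x$. So $\ell\circ U$ annihilates $e^{-\tau h}$ for $\tau\ge\tau_0$. Integrating over $\tau$ shows that it annihilates $e^{-\tau_0h}/(h-w)$ for real $w<-1$. By analytic continuation the same holds for all $w\notin\mathcal D_2$. If $\phi$ is rapid, Cauchy's formula
\[
\phi(h)=\frac1{2\pi i}\int\phi(w)\frac{e^{\tau_0(w-h)}}{w-h}\,dw,
\]
taken along a parabola between $\partial\mathcal D_2$ and $\partial\mathcal D_3$, converges in $\mathcal E_{\Lambda'}$. Hence $\ell(U\phi)=0$.

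It remains to solve $U\phi=f$ with $\phi$ rapid. Let $r=1+\Re h$, which is positive on $\mathcal D_3$. Use the norm $\sup_{\mathcal D_3}|\phi|e^{\eta r^3+tr}$, with $\eta$ so small that $f$ has finite norm for every $t$. In this norm
\[
\|U-1\|\le\sum_{n\ge1}K^{n+1}e^{-tn}\,\sup_{r>0}e^{Kr-3\eta r^2},
\]
which is less than $1$ for large $t$. The Neumann series then gives $\phi$.
\end{proof}

For $c>25$, density of the blocks in $L^2$ is proved in \cite{BGKRX}. We need the stronger topology of Lemma \ref{lem:dense} because the data of a compact theory grow exponentially.

\begin{proposition}\label{prop:trace}
For every rapid $f$,
\begin{equation}\label{trace}
\sum_ka_k\check f(P_k)=\sum_ld_lf(h_l),
\end{equation}
and both sums converge absolutely.
\end{proposition}

\begin{proof}
Here $A,B$ are fixed. The right side is continuous on $\mathcal E_\Lambda$ for large $\Lambda$, by (I1). Integrating \eqref{cross} as in \eqref{Fstar} shows that $\sum_ka_kF_*(P_k)<\infty$. Lemma \ref{lem:upper}(a) with $R=0$ and Lemma \ref{lem:lower} give $|\check f(P)|\le K\|f\|F_*(P)$ for $\delta\ge M$. Lemma \ref{lem:upper}(c) covers the finitely many other terms, so the left side is continuous too. The two sides agree on $D_x$, and Lemma \ref{lem:dense} applies to their difference.
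\end{proof}

\section{Bounds on the structure constants}\label{sec:bounds}

To obtain uniformity in the external operators we first bound expectation values in individual heavy states.

\begin{lemma}\label{lem:diag}
Let $i,l$ be two boundary primaries or two bulk primaries, with scaling dimensions $\Delta_i,\Delta_l$. For every $\epsilon>0$ there is $K$ such that
\begin{equation}\label{diag}
|C_{\bar\imath il}|\le K^{1+\Delta_l}\big(1+\sqrt{\Delta_i}\big)^{\Delta_l}e^{\epsilon\sqrt{\Delta_i}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $H$ be the dilatation operator, let $\Psi_l$ be the field $l$ inserted at the point $1$, and put $Y=e^{-tH/2}\Psi_le^{-tH/2}$. For every $n\ge1$,
\[
|C_{\bar\imath il}|\,e^{-t\Delta_i}\le\|Y\|\le\big(\operatorname{Tr}(Y^\dagger Y)^n\big)^{1/2n}.
\]
Up to a Casimir factor smaller than one, the trace is an annulus or torus amplitude with $2n$ equally spaced insertions on a circle of length $2nt$. Rescaling this length to $2\pi$ gives a factor $(\pi/nt)^{2n\Delta_l}$.

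For $nt\le1$ the rescaled surface consists of an empty tube of length $O(1/nt)$ and of pieces whose shape depends only on $n$. The tube has norm at most $e^{K_0/nt}$. Surround each insertion by a disk or half-disk of fixed radius. By (I1), the other pieces then contribute at most $K_n^{1+\Delta_l}$. Now choose $t^{-1}=n(1+\sqrt{\Delta_i})$. The total exponent $t\Delta_i+K_0/(2n^2t)$ is at most $(1+K_0)(1+\sqrt{\Delta_i})/n$, and $n$ is arbitrary.
\end{proof}

For the operators in Theorem \ref{thm}, Lemma \ref{lem:diag} and \eqref{Bbound} give
\begin{equation}\label{dcrude}
|d_l|\le K^{1+h_l}s^{h_l}e^{\epsilon\Sigma}.
\end{equation}
This is where we use that $1+P_\alpha$ and $1+\bar P_\alpha$ are comparable. By \eqref{cn} and \eqref{dcrude}, the right side of \eqref{cross} is $O(e^{\epsilon\Sigma})$ for $x\le\xi_0/s$, once $\xi_0$ is small. Integrating over $x$ and using Lemma \ref{lem:lower}, we find for every $\epsilon>0$
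\begin{equation}\label{apriori}
\sum_{k\ \mathrm{regular}}\frac{a_k\,\Theta(P_k)}{C_0(A,B,P_k)}\le Ke^{\epsilon\Sigma}.
\end{equation}
Since $\kappa$ is arbitrarily small, every regular triple obeys
\begin{equation}\label{pointwise}
a_k\le K\,e^{(2\pi Q+\epsilon)\max(\Re P_k,\,\Sigma)}\,C_0(A,B,P_k).
\end{equation}

We also need the version of \eqref{apriori} for the sphere four-point function of bulk primaries $\alpha,\alpha',\bar\alpha',\bar\alpha$. We assume that each of $\alpha,\alpha'$ is either fixed or has real momenta that are comparable as in Theorem \ref{thm}. Crossing holds for independent $x,\bar x\in(0,1)$, and all direct-channel terms are positive there. We bound the dual channel by Lemma \ref{lem:diag} and apply Lemma \ref{lem:lower} to each chirality. With bars denoting right-moving quantities, this gives
\begin{equation}\label{aprioribulk}
\sum_k\frac{|C_{\alpha\alpha'k}|^2\,\Theta(P_k)\bar\Theta(\bar P_k)}{C_0\,\bar C_0}\le Ke^{\epsilon(\Sigma+\bar\Sigma)},
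\end{equation}
where we keep only those $k$ with real momenta for which both triples are regular.

\section{Boundary and bulk-to-boundary OPE asymptotics}\label{sec:asym}

We now prove Theorem \ref{thm}, treating both structure constants together. Define the positive measure
\begin{equation}
\mu=\sum_{P_k\ge\Sigma+M}\frac{a_k}{\rho_0(P_k)\,C_0(A,B,P_k)}\,\delta_{P_k},
\end{equation}
where $\delta_{P_k}$ is a unit mass at $P_k$. Both $g_\sa g_\sbb g_\scc\mathcal A_{ij}(I)$ and $g_\sa\mathcal A_\alpha(I)$ equal $\mu(I)/|I|$. Put $R=P_0-\Sigma$, so that $\Sigma\le R/\theta$, and recall that $T=\lambda R$. In part (i) we may assume $\Sigma\ge M'$, because part (ii) covers the finitely many remaining external operators.

\subsection{The test function}

Let $\chi(t)=\int e^{-(Ky)^6}e^{-2\pi iyt}dy$ with $K$ large, and set $\psi=\chi^2/\chi(0)^2$. Then $0\le\psi\le1$, and $\psi$ is as close to $1$ in $C^1[-1,1]$ as we wish. Moreover $\psi(t)=\int\hat\psi(y)e^{-2\pi iyt}dy$, where $\hat\psi$ is entire and $O(e^{-\eta|y|^6})$ in horizontal strips.

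Let $u_1,\dots,u_J$ be the poles of $\Gamma_b(2u)\Gamma_b(2u-Q)$ with $\sigma\ge-\Re b$, listed with multiplicity. All of them have $\sigma\le Q/2$. For real $|\nu|\le T$ define
\begin{equation}\label{test}
\begin{gathered}
f(u)=\frac{\varphi(u)\Pi(u)}{\gamma(u)}+(u\to Q-u),\\
\varphi(u)=e^{2\pi(u-Q)P_0}\,\hat\psi\big(\nu-i(u-Q)\big),\qquad
\Pi(u)=\prod_{j=1}^J\big(1-e^{-2\pi R(u-u_j)/J}\big).
\end{gathered}
\end{equation}
The factor $\Pi$ cancels the poles of $1/\gamma$, at the cost of a factor $O(R^J)$ near them. By \eqref{G1}, $f$ is rapid.

For $\sigma\ge Q/2$ we have $|\Pi(u)|\le2^J$ and $|\Pi(Q-u)|\le2^Je^{\pi(2\sigma-Q)R}$. Together with \eqref{G2} this gives
\begin{equation}\label{fbound}
\bar\gamma(u)|f(u)|\le KR^Je^{2\pi(\sigma-Q)P_0}\,e^{-\eta(|y|-T)_+^6}.
\end{equation}
Thus $f$ is $O(R^J)$ times a function of type $R$. The reflected term in \eqref{test} obeys \eqref{fbound} with an extra factor $e^{-\pi(2\sigma-Q)R}$, and $\Pi=1+O(e^{-\pi QR/J})$ for $\sigma\ge Q$. Using $\gamma(Q)=1$ and Fourier inversion, we find for small $\kappa$
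\begin{equation}\label{wf}
f(h=0)=\hat\psi(\nu)+O(e^{-\eta R}),\qquad
w_f(P)=\psi(P-P_0)e^{2\pi i\nu(P-P_0)}+O(e^{-\eta R-2\pi\kappa\delta}).
\end{equation}

\subsection{The dual channel}

We show that $\sum_{l\ne\mathbf 1}|d_lf(h_l)|=O(e^{-\eta R})$. Each $l\ne\mathbf 1$ sits at a point with $Q/2\le\sigma_l<Q$. By \eqref{G1}, \eqref{dcrude} and \eqref{fbound}, any fixed $l$ contributes $O(R^Je^{\epsilon\Sigma-2\pi(Q-\sigma_l)R})$, which is acceptable for small $\epsilon$. The operators with large $P_l$ contribute at most
\begin{equation}\label{dualsum}
KR^Je^{-\pi QP_0}\sum_l\frac{|d_l|\,e^{-\pi QP_l}}{\sqrt{C_0(A,A,P_l)C_0(B,B,P_l)}}\,e^{-\eta(P_l-T)_+^6},
\end{equation}
where we used \eqref{gammaC0}.

\emph{Fixed boundary operators.} Apply \eqref{apriori} to the pairs $(\bar\imath,i)$ and $(j,\bar\jmath)$. It shows that $\sum_l|C_{\bar\imath il}|^2C_0^{-1}e^{-(2\pi Q+\epsilon)P_l}$ converges, and likewise for $j$. By Cauchy--Schwarz, the sum in \eqref{dualsum} is $O(e^{(\pi Q+\epsilon)T})$. So any $\lambda<1$ is allowed.

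\emph{A fixed bulk operator.} By \eqref{aprioribulk}, the sum $\sum_l|C_{\bar\alpha\alpha l}|^2(C_0\bar C_0)^{-1}e^{-(4\pi Q+\epsilon)P_l}$ converges. Together with \eqref{Bbound} and Cauchy--Schwarz, this bounds the sum in \eqref{dualsum} by $O(e^{(2\pi Q+\epsilon)T})$. So any $\lambda<1/2$ is allowed.

\emph{Varying operators.} Here we regard $l$ as external. We apply \eqref{pointwise} to the pair $(i,l)$ with exchanged operator $i$, and \eqref{aprioribulk} to the pair $(\alpha,l)$ with exchanged operator $\alpha$:
\begin{align*}
|C_{\bar\imath il}|^2&\le Ke^{(2\pi Q+\epsilon)(\Re A+P_l)}\,C_0(A,A,P_l),\\
|C_{\bar\alpha\alpha l}|^2&\le Ke^{(2\pi Q+\epsilon)(\Sigma+2P_l)}\,C_0(A,A,P_l)\,C_0(B,B,P_l).
\end{align*}
The first bound holds equally for $j$. In both cases \eqref{dualsum} is therefore $O(R^Je^{-\pi QR+\epsilon\Sigma+K_0T})$. This is exponentially small in $R$ when $\lambda$ and $\epsilon$ are small.

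\subsection{The direct channel}

By Lemma \ref{lem:upper}(a,b), \eqref{wf} and \eqref{apriori}, the regular terms on the left of \eqref{trace} add up to
\[
\int\psi(P-P_0)e^{2\pi i\nu(P-P_0)}d\mu(P)+O(e^{-\eta R+\epsilon\Sigma}).
\]
The exponent $\eta$ does not depend on $\epsilon$, so we may take $\epsilon<\eta\theta/2$.

For fixed external operators, Lemma \ref{lem:upper}(c) disposes of the irregular terms. For $\Sigma\ge M'$ the only possible irregular term is the vacuum, which requires $A=B$. For it, \eqref{vac}, \eqref{gammaC0} and \eqref{fbound} give $\check f=O(R^Je^{-\pi Q(P_0-T)})$. Its coefficient $a_{\mathbf 1}$ is a constant in the boundary case, and is $O(e^{(\pi Q+\epsilon)\Sigma})$ in the bulk case by \eqref{Bbound}. This term is therefore also exponentially small.

The trace formula now gives the result for smooth windows: uniformly in $|\nu|\le T$,
\begin{equation}\label{smooth}
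\int\psi(P-P_0)\,e^{2\pi i\nu(P-P_0)}\,\big(d\mu(P)-dP\big)=O(e^{-\eta P_0}).
\end{equation}

\subsection{Sharp windows}

The last step uses extremal functions, as in \cite{MP}. For any interval $I'$, Selberg's functions $\phi_-\le\mathbf 1_{I'}\le\phi_+$ have Fourier transforms supported in $[-T,T]$ and satisfy $\int|\phi_\pm-\mathbf 1_{I'}|=1/T$ \cite{Vaaler}. Take $I'\subset I$ and integrate \eqref{smooth} against these Fourier transforms. Since $\mu\ge0$ and $0\le\psi\le1$, we get
\[
\Big|\int_{I'}\psi(P-P_0)\,(d\mu-dP)\Big|\le\frac1T+O(e^{-\eta P_0}).
\]
On $I$, the function $1/\psi$ is as close to $1$ in $C^1$ as we wish. Integration by parts therefore gives $\big|\mu(I)-|I|\big|\le(1+\epsilon)/T$ for large $P_0$, that is,
\begin{equation}
\Big|\frac{\mu(I)}{|I|}-1\Big|\le\frac{2(1+\epsilon)}\lambda\,\frac{P_0}R\,\frac1{\Delta h}.
\end{equation}
Since $P_0/R\le1+\theta^{-1}$, this proves \eqref{main1}. For fixed operators $P_0/R\to1$, and letting $\lambda$ approach $1$ or $1/2$ proves \eqref{main2}.\qed

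\section{Optimality and eigenstate thermalization}\label{sec:sharp}

Consider two compact bosons with Neumann boundary conditions, so that $c=2$ and $P^2=h-1/24$.

Take both $i$ and $j$ to be the boundary current $\mathcal J$ of the first boson. The primaries in $\mathcal J\times\mathcal J$ have integer weights. Their three-point functions are proportional to $z_{12}^{h_k-2}$ and symmetric in the two currents, so only even weights occur. The open window between two consecutive even weights has $\Delta h=2$ and $\mathcal A_{ij}=0$. Hence the constant $2$ in \eqref{main2} cannot be lowered. By \eqref{main2} each large even weight carries a $\mu$-mass of order $1/P_0$, so the rate $1/\Delta h$ is optimal for wider windows as well. The bulk operator $\mathcal J\bar{\mathcal J}$ has the same boundary spectrum, so the best constant for the bulk-to-boundary OPE lies between $2$ and $4$. We have not determined it.

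Next take $i,j$ to be heavy boundary vertex operators of the first boson, with charges $q_i,q_j>0$ and weights $q_i^2,q_j^2$. Every primary in their product has $h_k\ge(q_i+q_j)^2$, and hence $P_k\ge P_i+P_j$. So $\mathcal A_{ij}(I)=0$ for all windows below $P_i+P_j$, and the factor $1+\theta$ in Theorem \ref{thm} cannot be replaced by any number less than $1$. Bulk momentum operators show the same for $\mathcal A_\alpha$.

This bears on the boundary version of the Eigenstate Thermalization Hypothesis proposed in \cite{NT}. Regard $C_{ijk}$ as a matrix element of a light probe $j$ between heavy primaries. For $P_k\ge(1+\theta)P_i$, its mean square over $k$ takes the universal value for \emph{every} state $i$, even in a free theory. Agreement with $C_0$ in this range therefore carries no information about chaos. Nearer the diagonal the second example shows that individual states can deviate, so an average over $i$ or a dynamical assumption is needed. Proving the averaged formula there remains open.

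\appendix

\section{Explicit form of the fusion kernel}\label{app:A}

For real $A,B,P$, input (I3) states that $F_P(x)=\int_{\mathbb R}\frac{dp}2\,\mathbb F_{pP}\,D_x(\frac{Q^2}4+p^2)$, with
\begin{equation}\label{PT}
\begin{aligned}
\mathbb F_{pP}={}&\frac{\Gamma_b(Q\pm2iP)\,\Gamma_b(\frac Q2\pm ip)^2\,\Gamma_b(\frac Q2\pm ip-2iA)\,\Gamma_b(\frac Q2\pm ip-2iB)}{\Gamma_b(\pm2ip)\,\Gamma_b(\frac Q2\pm iP-iA-iB)^2\,\Gamma_b(\frac Q2\pm iP\pm i(A-B))}\\
&\times\int\frac{du}i\,W(u)\,S_b(\tfrac Q2-u\pm ip)\,S_b(\tfrac Q2-u-iA-iB\pm iP).
\end{aligned}
\end{equation}
Here $W(u)=S_b(u)^2S_b(u+2iA)S_b(u+2iB)$, and the contour is a vertical line with $0<\sigma<Q/2$. This is the kernel of appendix A.1 of \cite{NT} with $P_1=P_2=-A$ and $P_3=P_4=B$, after a shift of the integration variable.

Put $v=Q/2+ip$ and define
\begin{equation}
\begin{gathered}
n(v)=\frac{\gamma(v)}{W(v)S_b(Q-2v)}=\mathcal N\,\frac{\Gamma_b(\frac Q2\pm ip)^2\,\Gamma_b(\frac Q2\pm ip-2iA)\,\Gamma_b(\frac Q2\pm ip-2iB)}{\Gamma_b(\pm2ip)},\\
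E_P(u)=\frac{S_b(\frac Q2-u-iA-iB\pm iP)}{S_b(\frac Q2-iA-iB\pm iP)}.
\end{gathered}
\end{equation}
Multiplying \eqref{PT} by $\sqrt2C_0$, we see that $F_P(x)=\check D_x(P)$ for small $x$, where
\begin{align}
\sqrt2\,C_0\,\check f(P)&=\int\frac{du}i\,M_f(u)E_P(u),\label{check}\\
M_f(u)&=W(u)\int_{\Re v=Q/2}\frac{dv}{2i}\,n(v)f(v)\,S_b(v-u)S_b(Q-u-v).\label{Mf}
\end{align}

\paragraph{Continuation in $u$.} We claim that $M_f$ continues to $\sigma<Q+2\kappa$ with no poles other than those of $W$, whenever $\Im A,\Im B\ge0$. By continuity in the parameters it suffices to check this for generic $b,A,B$.

The $v$-contour must pass to the right of the poles at $u-\Omega$, $-\Omega$ (double), $2iA-\Omega$ and $2iB-\Omega$, and to the left of their images under $v\to Q-v$. Pinches between a moving and a fixed pole produce poles at $u\in Q+\Omega$ (double), $Q-2iA+\Omega$ and $Q-2iB+\Omega$. These are cancelled by zeros of $W$.

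Two moving poles pinch when $2u=Q+\omega+\omega'$ with $\omega,\omega'\in\Omega$, at the point $2ip=\omega'-\omega$. If $\omega'-\omega$ lies in $\Omega$ or $-\Omega$, then $n$ vanishes there and no pole results. Otherwise $\omega+\omega'\in Q+\Omega$, and the only such point in our range is $u=Q$, where $W$ has a double zero. This proves the claim. Note also that the poles at $v=u$ and $v=Q-u$ together contribute exactly $\gamma(u)f(u)$ to $M_f$.

\paragraph{Imaginary momenta.} We define $\check f$ by \eqref{check}, with a contour to the right of the poles of $W$ and to the left of those of $E_P$. The identity $\check D_x=F_P(x)$ persists by analytic continuation. For the vacuum with real $A=B$ we use instead the vacuum kernel \cite{CGMP,CMMT},
\begin{equation}\label{vac}
\check f(\mathbf 1)=\int_0^\infty dp\,\rho_0(p)\,C_0(A,A,p)\,f(\tfrac Q2+ip).
\end{equation}
For any other irregular triple the contour might be pinched. There we define $\check f(P)$ as its mean over a small generic circle around $P$. This again reproduces $F_P(x)$, which is holomorphic in $P$.

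\paragraph{A vanishing integral.} Let $e(z)=e^{-i\pi z^2/2}S_b(Q/2-z)$. Consider a vertical contour with $\Re z>Q$, indented to pass to the left of the poles of $e$. Then
\begin{equation}\label{vanish}
\int e^{2\pi iQz}\,e(z)\,dz=0.
\end{equation}
Indeed, the shift relation for $S_b$ gives $e(z-b)-e(z)=e^{2\pi ibz-i\pi b^2}e(z)$. Multiply by the $b$-periodic function $e^{2\pi iz/b}$ and integrate. The integrals converge by \eqref{Sasym}, and the left side vanishes after a shift of the contour. This is a special case of the known Fourier transform of the quantum dilogarithm \cite{FKV}.

\section{Asymptotics of the fusion kernel}\label{app:B}

\subsection{Special functions}

Put $\beta=\Re b/2$ and $c_b=(b^2+b^{-2})/12$. We use the following standard asymptotics \cite{Barnes,Ruijsenaars}, valid for $w=t+iy$ with $t$ bounded and at a fixed distance from zeros and poles:
\begin{gather}
\log|\Gamma_b(\tfrac Q2+w)|=\Phi(y)+\tfrac\pi2t|y|-\tfrac12(t^2-c_b)\log(1+|y|)+O(1),\label{stirling}\\
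S_b(\tfrac Q2+w)=e^{-\frac{i\pi}2\operatorname{sgn}(y)(w^2-c_b)}\big(1+O(e^{-2\pi\beta|y|})\big),\qquad|S_b(\tfrac Q2+w)|\asymp e^{\pi t|y|}.\label{Sasym}
\end{gather}
Here $\Phi(y)=\frac12y^2\log|y|-\frac34y^2$. Equation \eqref{stirling} is the real part of Stirling's formula $\log\Gamma_b(\frac Q2+w)=-\frac12(w^2-c_b)\log w+\frac34w^2+\text{const}+o(1)$.

Insert \eqref{stirling} in \eqref{gamma}, with $t=\sigma-Q/2$ and with $Y$ running over $\Re A$ and $\Re B$. The terms in $\Phi$ add up to $\sum_Yy^2\log\max(1,Y/|y|)+O(y^2)$ and do not depend on $t$. The linear terms add up to $\pi\sum_Y[\,t(2Y-|y|)_+-QY\,]$. The logarithms are even in $t$ and add up to $(Q^2/4-t^2)\log s+O(\log(2+|y|))$. This proves \eqref{G1} and \eqref{G2}.

\subsection{Proof of Lemma \ref{lem:upper}}

Write $v=\sigma'+iy'$ and set
\[
X=\max\big(|y+\Sigma|,|\Re(A-B)|\big),\qquad\zeta=(|y+\Sigma|-\Sigma)_+.
\]
Then $|X-\Sigma|\le|y|$ and $X-\Sigma\le\zeta\le|y|$, and $X=\Sigma+\zeta$ when $\zeta>0$.

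Fix $\sigma_0<Q$ larger than $(Q+Z)/2$, $2\Im A$ and $2\Im B$. We use the two lines
\[
\sigma_-=\min(Q/2+Z,\sigma_0)-\epsilon_0,\qquad\sigma_+=Q+\kappa,
\]
where $\epsilon_0$ and then $\kappa$ are small, and such that neither line contains a pinch point. For real $P$ the line $\sigma_-$ is a valid contour in \eqref{check}.

We represent $M_f$ by deforming the $v$-contour. It consists of a \emph{straight part} with $\sigma'=Q/2$, a \emph{bulge} with $y'=y+O(1)$ and $Q/2\le\sigma'\le\max(\sigma,Q/2)+\epsilon_0$, and the mirror image of the bulge, which contributes equally. Write the integrand of \eqref{Mf}, including $W(u)$, as $\mathcal K(u,v)\gamma(v)f(v)$. From \eqref{Sasym},
\begin{align}
|E_P|&\asymp\exp2\pi\big[(Z-\sigma)\max(\Re P,|y+\Sigma|)-Z\max(\Re P,\Sigma)\big],\label{E}\\
|\mathcal K|&\asymp\exp\pi\big[(2\sigma-Q)X+(Q+2Z-2\sigma)(|y'|-|y|)_+-(Q+2Z)(|y|-|y'|)_+\big],\label{Kstraight}\\
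|\mathcal K|&\asymp\exp2\pi(\sigma-\sigma')X,\label{Kbulge}
\end{align}
where \eqref{Kstraight} holds on the straight part and \eqref{Kbulge} on the bulge. Near a zero or pole of $\gamma$ these are to be read as bounds on $|\mathcal K\gamma|/\bar\gamma$.

Define $\mathcal M(u)=\exp\pi[(2\sigma-Q)X-Q|y|-Q\Sigma]$. By \eqref{type}, for $\sigma\ge Z$ the two contributions to $M_f$ satisfy
\begin{align}
|M^{\rm str}_f|&\le K\mathcal M\,e^{-\pi Q(R-T)}e^{-2\pi Z(|y|-T)_+},\label{Mstr}\\
|M^{\rm bul}_f|&\le K\mathcal M\max_{\sigma'}\exp\Big(\pi\big[(2\sigma'-Q)(\Sigma-X)+Q|y|-2(Q-\sigma')R\big]-N(|y|-T)_+\Big).\label{Mbul}
\end{align}
For fixed $A,B$ we have $X=|y|+O(1)$, so the square bracket is $2(Q-\sigma')(|y|-R)+O(1)$. In general it is at most $2\sigma'|y|-2(Q-\sigma')R$, and then $\lambda$ is small. In either case
\begin{equation}\label{Msmall}
|M_f|\le Ke^{-\eta R}\mathcal M\qquad\text{for }Z\le\sigma\le\sigma_-.
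\end{equation}

\paragraph{Part (c).} The contour differs from the line $\sigma_-$ only in a bounded region, where it stays in $\sigma\ge Z-\epsilon_0$. This costs at most a factor $e^{2\pi\epsilon_0T}$ in \eqref{Mstr}. Since $\mathcal M|E_P|$ is integrable, \eqref{Msmall} proves the claim. For \eqref{vac} it follows directly from \eqref{gammaC0} and \eqref{type}.

\paragraph{Part (b).} We use the line $\sigma_-$. If $P$ is imaginary, we indent it to the left near $y=-\Sigma$. In all cases $\tau=\sigma-Z$ stays in a compact subset of $(0,Q/2)$. Let $d=X+|y|-\Sigma$. Then
\[
\tfrac1\pi\log\big(e^{2\pi Q\Sigma}\mathcal M|E_P|\big)=-Qd+2\tau\big[X-\max(\Re P,|y+\Sigma|)\big]+2Z(X-\Sigma)+O(1).
\]
Up to $O(1)$, the right side is at most $-(Q-Z)d$ when $\zeta>0$. When $\zeta=0$ it is at most $-(Q-2\tau)d-2\tau(\Re P-|y+\Sigma|)_+$. Now $d$ is at least the distance from $y$ to $[-2\min(\Re A,\Re B),0]$. Therefore
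\begin{equation}\label{plateau}
\mathcal M|E_P|\le Ke^{-2\pi Q\Sigma}\,e^{-\eta\operatorname{dist}(y,[-L,0])}.
\end{equation}
Integrating over $y$ and using \eqref{Msmall} proves (b).

\paragraph{Part (a) for $\delta\le(R+T)/2$.} We show that both $w_f$ and $\rho_0C_0\check f$ are $O(e^{-\eta R})$ with $\eta$ independent of $\kappa$, which suffices when $\kappa$ is small. For $w_f$, move its contour to $\sigma_0$ and use \eqref{type}.

On the line $\sigma_-$ we have $|E_P|\le Ke^{-2\pi\sigma_-P}$, and
\[
-2\epsilon_0\le2\sigma_--Q<Q,\qquad Q+2Z-2\sigma_-\le2\sigma_--Q+4\epsilon_0.
\]
Using these inequalities and $|X-\Sigma|\le|y|$ in \eqref{Kstraight} and \eqref{Kbulge}, we get
\[
\int|M_f|\,dy\le K(1+T)^2e^{2\pi(\sigma_--Q)(\Sigma+R)+K_0\epsilon_0R}.
\]
So $\rho_0C_0|\check f|\le K(1+T)^2e^{-2\pi(Q-\sigma_-)(R-\delta)+K_0\epsilon_0R}$. This is $O(e^{-\eta R})$ for small $\epsilon_0$.

\paragraph{Part (a) for $\delta\ge(R+T)/2$.} Since $\rho_0=\sqrt2\,e^{2\pi QP}(1+O(e^{-2\pi\beta P}))$, it is enough to estimate $e^{2\pi QP}\int\frac{du}iM_fE_P$. Move the contour to $\sigma_+$, leaving two bounded detours at $\zeta=\delta+O(1)$ around the poles of $E_P$. On the line we extract the residue $\gamma f$ from $M_f$, after which the bulge only needs to reach $\sigma'=\sigma_+-\beta$. By \eqref{Sasym},
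\[
E_P(u)=e^{-2\pi uP}\big(1+O(e^{-2\pi\beta(\delta-|y|)})\big)\qquad\text{for }|y|\le\delta-K.
\]
Hence $\gamma f$ contributes $w_f(P)$, with error $O\big((1+T)e^{2\pi\kappa(R-\delta)-2\pi\beta(\delta-T)}\big)$. By \eqref{Kbulge}, the bulge contributes $O\big((1+T)e^{2\pi\kappa(R-\delta)-2\pi\beta(R-T)}\big)$ on the line. On the detours the full bulge contributes $O(e^{-(N-\pi Q)(\delta-T)})$, because $|R-\delta|\le\delta-T$.

For the straight part, \eqref{E} and \eqref{Mstr} give, along the whole contour,
\begin{equation}\label{border}
e^{2\pi QP}|M_f^{\rm str}E_P|\le Ke^{-\pi Q(R-T)}\,e^{2\pi\kappa(\zeta-\delta)-\pi Q(|y|-\zeta)-2\pi Z(|y|-T)_+}.
\end{equation}
The region $\zeta\le T$ therefore contributes
\begin{equation}\label{strerr}
O\big((1+T)e^{2\pi\kappa(T-\delta)-\pi Q(R-T)}\big).
\end{equation}
If $Z>0$, then $Z>\kappa$ and the region $\zeta\ge T$ obeys the same bound.

If $Z=0$ we need a cancellation. Consider $y\ge T$, and apply \eqref{Sasym} to every $u$-dependent factor except $S_b(Q/2-u+i\delta)$. Up to factors independent of $u$,
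\begin{gather*}
W\to e^{-2\pi iu^2+2\pi iQu+2\pi\Sigma u},\qquad S_b(\tfrac Q2-u\pm ip)\to e^{i\pi u^2},\\
S_b(\tfrac Q2-u-i\Sigma-iP)\to e^{i\pi u^2/2-\pi u(\Sigma+P)}.
\end{gather*}
The integrand becomes a constant multiple of $e^{2\pi iQz}e(z)$ with $z=u-i\delta$, and this multiple also obeys \eqref{border}. The replacement errs by at most the right side of \eqref{border} times $e^{-2\pi\beta(\zeta-T)}$; this includes the range $|y'|\ge|y|-K$, where we use the decay in \eqref{type}. As $\kappa<\beta$, the error integrates to \eqref{strerr}.

By \eqref{vanish}, the integral of the replacement over $y\ge T$ is minus its integral over $y\le T$. There its modulus is comparable to a constant times $e^{2\pi\kappa y}$, so it too gives \eqref{strerr}. The region $y\le-2\Sigma-T$ is treated in the same way, with $z=u+i(\Sigma+P)$ and the complex conjugate of \eqref{vanish}.

All these errors are $O(e^{-\eta R-2\pi\kappa\delta})$ once $\kappa$ is small compared with $\beta(1-\lambda)$.\qed

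\subsection{Proof of Lemma \ref{lem:lower}}

Let
\[
f_*=\int_0^{\xi_0}\frac{d\xi}\xi\,\xi^{\epsilon_*}D_{\xi/s}=s^{-h}\sum_{n\ge0}\frac{c_n(h)}{s^n}\,\frac{\xi_0^{h+n+\epsilon_*}}{h+n+\epsilon_*}.
\]
The contour $\sigma_-$ only involves values of the test function at $\Re h>0$, so $F_*=\check f_*$ by Fubini's theorem. In $\mathcal D_2$ the function $f_*$ has a single pole, at $u_*=Q+\kappa/2$. Away from this pole it is a bounded multiple of a function of type $0$, by \eqref{cn} and \eqref{G1}.

\paragraph{The range $\delta\ge M$.} Repeat the proof of Lemma \ref{lem:upper}(a) with $R=0$. Moving the contour to $\sigma_+$ now crosses the pole of $\gamma f_*$ at $u_*$. By \eqref{G1} and \eqref{E}, its contribution to $\rho_0C_0F_*$ has modulus comparable to $e^{-\pi\kappa\delta}$. Everything else is $O(e^{-2\pi\kappa\delta})$. Since $F_*>0$, this proves \eqref{Fstar} for large $M$.

\paragraph{The range $\delta\le M$.} Suppose \eqref{Fstar} fails for every choice of $M'$ and $K$. Then $C_0F_*/\Theta\to0$ along a sequence of triples with $\Sigma\to\infty$. By Lemma \ref{lem:upper}(b), the functionals
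\[
\ell(G)=\Theta^{-1}C_0\,(s^{-h}G)^{\vee}(P)
\]
are uniformly bounded on $\mathcal E_\Lambda$. Pass to a subsequence along which each of $A,B,\delta$ converges or tends to infinity. We show that, along a further subsequence, $\ell$ converges pointwise to a functional $\ell_\infty$ that does not annihilate all rapid functions.

By Stirling's formula, $e^{\pi Q\Sigma}s^{-h}n(v)$ converges, up to a constant phase, to a nonzero meromorphic function $n_\infty(v)$. There are two cases.

If $L\to\infty$, then by \eqref{plateau} only the interior of the interval $-L<y<0$ matters. There \eqref{Sasym} applies to all the factors, and the dependence on $u$ cancels. Thus $\ell_\infty(G)$ is a nonzero multiple of $\int n_\infty\,e^{i\pi p^2}G\,dp$.

If $L$ stays bounded, \eqref{plateau} allows dominated convergence. Up to a constant phase, $e^{\pi Q\Sigma}WE_P$ tends to a function $V(u)$. It is the product of $S_b(u)^2$, the exponential of a quadratic polynomial, and those other $S_b$ factors whose arguments stay bounded. Therefore
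\[
\ell_\infty(G)\propto\int n_\infty\,\mathcal V\,G\,dp,\qquad\mathcal V(v)=\int\frac{du}i\,V(u)\,S_b(v-u)S_b(Q-u-v),
\]
up to finitely many values of $G$ and its derivatives, which arise only if $Z\ge Q/4$. The function $\mathcal V$ is meromorphic. As $v\to0$ its contour is pinched at $u=0$, where $V$ has at least a double pole and $S_b(Q-u-v)$ only a simple zero. Any other pinch requires $2Z\in\Omega$ and gives a pole of lower order. So $\mathcal V$ has a pole at $v=0$, and does not vanish identically.

In both cases the kernel of $\ell_\infty$ is nonzero. Hence $\ell_\infty(G)\ne0$ for some $G$ of the form $e^{-h^3}$ times a polynomial, chosen to vanish at the finitely many exceptional points.

Finally, by \eqref{cn} and Montel's theorem we may assume that $s^hD_{\xi/s}$ converges in $\mathcal E_\Lambda$ to a series $D_\xi^\infty$ as in Lemma \ref{lem:dense}. The numbers $\ell(s^hD_{\xi/s})=\Theta^{-1}C_0F_P(\xi/s)$ are positive, and their integral against $\xi^{\epsilon_*-1}d\xi$ tends to zero. By Fatou's lemma and continuity, $\ell_\infty(D^\infty_\xi)=0$ for all $\xi<\xi_0$. Lemma \ref{lem:dense} then says that $\ell_\infty$ annihilates every rapid function, which is a contradiction.\qed

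\end{document}
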